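\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
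\newcommand{\Pol}{\operatorname{Pol}}

\begin{document}
\title[Beurling--Fourier algebras as operator algebras]{Which Beurling--Fourier algebras on compact groups are operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Beurling--Fourier algebra, Beurling algebra, operator algebra, Littlewood multiplier}
\subjclass[2020]{Primary 43A30, 47L30; Secondary 43A20, 47L25, 22E46}

\begin{abstract}
We determine, for every compact group $G$, the central weights for which the Beurling--Fourier algebra of $G$ is completely isomorphic to an operator algebra. This closes the gaps left by Ghandehari, Lee, Samei and Spronk. For polynomial weights on a compact connected Lie group the critical order is $\frac12\dim G$, and for dimension weights on $SU(n)$ it is $\lfloor n^2/4\rfloor+\frac12$. If the isomorphism is only required to be bounded, the critical order for polynomial weights drops to $\frac14(\dim G+\operatorname{rank}G)$. We also find the critical order for polynomially weighted convolution algebras on all finitely generated groups.
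\end{abstract}

\maketitle

\section{Introduction}

The algebra of absolutely convergent Fourier series is not isomorphic to an algebra of operators on a Hilbert space, but a weight can change this. Varopoulos (\cite{V72}) found that $\ell^1(\z,(1+|n|)^\alpha)$ is isomorphic to a quotient of a uniform algebra, and hence to an operator algebra, as soon as $\alpha>\frac12$. It is natural to ask which weights have this effect on other groups, and what the critical order of growth says about the group. We call a Banach algebra {\it representable as an operator algebra} if it is boundedly isomorphic to a closed subalgebra of some $B(H)$. A completely contractive Banach algebra is {\it completely representable} if the isomorphism and its inverse can be chosen completely bounded.

Two generalizations of Varopoulos' example have been studied. Lee/Samei/Spronk (\cite{LSS}) considered a discrete group of polynomial growth of order $k_0$, and showed that polynomial weights of order $\alpha>\frac{k_0+1}{2}$ make its convolution algebra representable. On the dual side, Lee/Samei (\cite{LS}) and Ludwig/Spronk/Turowska (\cite{LST}) attached a {\it Beurling--Fourier algebra} $A(G,\om)$ to a compact group $G$ and a weight $\om$ on $\Gh$. The problem of deciding when $A(G,\om)$ is completely representable was taken up by Ghandehari/Lee/Samei/Spronk (\cite{GLSS}). For a connected Lie group of dimension $d(G)$ they proved that polynomial weights of order $\alpha>\frac{d(G)}2$ suffice. Together with an estimate of Collins/Lee/\'Sniady (\cite{CLS}), their work gives the same sufficient condition for the dimension weights $d_\pi^\alpha$ on $SU(n)$. Their negative results on $SU(n)$ come from restriction to a maximal torus. For polynomial weights this leaves the whole range $\frac{n-1}{2}<\alpha\le\frac{n^2-1}2$ undecided.

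Lee and Youn (\cite{LY}) pointed out that the weighted theory offers only partial answers, and introduced a different deformation of $L^1(G)$ and $A(G)$ for which they obtained exact ones. Their lower bounds rest on the following idea. The adjoint of the product takes values in an extended Haagerup tensor product, so its values act on $B(L^2(G))$. One applies them to a twisted version of the inversion $g\mapsto g^{-1}$ and evaluates at a vector. What comes out is a bound for all unitary twists of a single Fourier series, which Helgason's version of a theorem of Littlewood converts into an $L^2$ bound.

We use this idea to solve the problem for weights. Instead of evaluating at one fixed vector we evaluate at an arbitrary pair of class functions. The conclusion is then that the class functions in a weighted $L^2$ space form an algebra, and this forces $\sum_\pi d_\pi^2\,\om(\pi)^{-2}<\infty$. When Helgason's theorem is replaced by a version with values in the trace class, the same scheme gives a complete characterization. Let $c^\sigma_{\pi\rho}$ be the multiplicity of $\sigma$ in $\pi\otimes\rho$ and put
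\begin{equation}\label{eq-Q}
Q_\om(\pi,\rho)=\sum_{\sigma\in\Gh}\frac{c^\sigma_{\pi\rho}\,d_\sigma}{d_\pi d_\rho}\left(\frac{\om(\sigma)}{\om(\pi)\om(\rho)}\right)^2 .
\end{equation}

\begin{thma}
Let $G$ be a compact group and $\om$ a weight on $\Gh$. Then $A(G,\om)$ is completely representable as an operator algebra if and only if there is $K$ such that, for all finite $E\subseteq\Gh$,
$$\sum_{\pi,\rho\in E}d_\pi^2d_\rho^2\,Q_\om(\pi,\rho)\le K\sum_{\pi\in E}d_\pi^2 .$$
\end{thma}

For the polynomial weights $\om_\alpha$ of Section \ref{subsec-poly} it follows that the bound in \cite{GLSS} is optimal. We also settle the problem for these weights in the category of Banach algebras, where the answer is different.

\begin{thmb}
Let $G$ be a compact connected Lie group of dimension $d(G)\ge1$ and rank $r(G)$.
\begin{enumerate}
\item $A(G,\om_\alpha)$ is completely representable as an operator algebra if and only if $\alpha>\frac{d(G)}2$.
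\item $A(G,\om_\alpha)$ is representable as an operator algebra if and only if $\alpha>\frac{d(G)+r(G)}4$.
\end{enumerate}
\end{thmb}

For dimension weights, on the other hand, the bound $\frac{n^2-1}2$ is optimal only when $n=2$.

\begin{thmc}
For $n\ge2$ the algebra $A(SU(n),d_\pi^\alpha)$ is completely representable as an operator algebra if and only if $\alpha>\lfloor n^2/4\rfloor+\frac12$.
\end{thmc}

This requires a sharper form of the estimate in \cite{CLS} for the dimension of an irreducible component of a tensor product. Our argument also extends that estimate to all compact simple Lie groups. Finally, we have the following result for discrete groups.

\begin{thmd}
Let $G$ be an infinite finitely generated group with word length $|\cdot|$. Then $\ell^1(G,(1+|x|)^\alpha)$ is (completely) representable as an operator algebra if and only if $G$ has polynomial growth, of order $k_0$ say, and $\alpha>\frac{k_0}2$.
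\end{thmd}

Some of the ingredients are not new. The sufficiency in Theorem A is the Littlewood multiplier argument of \cite{GLSS, LSS}, combined with Schur's lemma and a splitting lemma of Varopoulos (\cite{V74}). The use of the non-commutative Khintchine inequality to extract a Littlewood condition from a family of Schur multipliers goes back to Pisier (\cite{Pi}), and our criterion for discrete groups, Theorem \ref{thm-discrete}, is a weighted variant of his results.

Section 2 contains the results that we quote. In Section 3 we describe the weighted algebras and the Littlewood condition. Section 4 deals with compact groups: we prove Theorem A, and then Theorems B and C. Section 5 deals with discrete groups.

\section{Preliminaries}

\subsection{Operator spaces and operator algebras}

For a von Neumann algebra $M\subseteq B(H)$ the extended Haagerup tensor product is $M\otimes_{eh}M=(M_*\otimes_hM_*)^*$. By \cite{BS}, the norm of $Z\in M_n(M\otimes_{eh}M)$ is the least value of
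$$\Big\|\sum_kA_kA_k^*\Big\|^{1/2}\Big\|\sum_kB_k^*B_k\Big\|^{1/2}$$
over the weak$^*$ convergent expansions $Z=\sum_kA_k\odot B_k$ with $A_k,B_k\in M_n(M)$. Here $(x\otimes a)\odot(y\otimes b)=xy\otimes a\otimes b$. When $n=1$ the element $Z$ acts on $B(H)$ by $Z(X)=\sum_kA_kXB_k$, and $\|Z(X)\|\le\|Z\|_{eh}\|X\|$.

We need one criterion for each kind of representability.

\begin{thm}[Blecher \cite{B}]\label{thm-Blecher}
A completely contractive Banach algebra $\A$ is completely representable as an operator algebra exactly when its product is completely bounded from $\A\otimes_h\A$ to $\A$.
\end{thm}

For an $n$-linear form $F$ on a Banach space $\A$, let $\gamma(F)$ be the infimum of $\|s_1\|\cdots\|s_n\|$ over the factorizations
$$F(u_1,\dots,u_n)=s_1(u_1)\cdots s_n(u_n),$$
where $s_i:\A\to B(H_i,H_{i-1})$ are bounded linear maps, the $H_i$ are Hilbert spaces and $H_0=H_n=\Comp$. Taking direct sums shows that $\gamma$ is subadditive.

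\begin{thm}[Varopoulos \cite{V75}]\label{thm-Var}
A Banach algebra $\A$ is representable as an operator algebra exactly when there is $K$ such that, for all $n$ and all $\varphi\in\A^*$, the form $F(u_1,\dots,u_n)=\varphi(u_1\cdots u_n)$ satisfies $\gamma(F)\le K^n\|\varphi\|$.
\end{thm}

\subsection{Fourier series on compact groups}

Let $G$ be a compact group with left regular representation $\lambda$. We identify $VN(G)$ with $\prod_{\pi\in\Gh}B(H_\pi)$ so that $\lambda(g)=(\pi(g))_\pi$. We write $d_\pi$, $\chi_\pi$ and $e^\pi_{ij}$ for the dimension, the character and the matrix units of $\pi$, and $h=\sum_\pi d_\pi\Tr_\pi$ for the Plancherel trace. For finite $E\subseteq\Gh$ we put $M_E=\bigoplus_{\pi\in E}B(H_\pi)$.

A function on $G$ has the expansion $u\sim\sum_\pi u_\pi$, where
$$u_\pi(g)=d_\pi\Tr(\widehat u(\pi)\pi(g)),\qquad \widehat u(\pi)=\int_Gu(g)\pi(g^{-1})\,dg.$$
Its spectrum is the set of $\pi$ with $u_\pi\ne0$, and $\Pol(G)$ is the space of functions with finite spectrum. The Fourier algebra $A(G)$ has the norm $\|u\|_A=\sum_\pi d_\pi\|\widehat u(\pi)\|_{S^1}$, and is the predual of $VN(G)$ under $\la T,u\ra=\sum_\pi d_\pi\Tr(\widehat u(\pi)T_\pi)$. Comparing the trace norm with the Hilbert--Schmidt norm gives
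\begin{equation}\label{eq-A-L2}
d_\pi^{1/2}\|u_\pi\|_2\le\|u_\pi\|_A\le d_\pi\|u_\pi\|_2 .
\end{equation}

We use two results on random series. The first is stated in the quantitative form that follows from the original one by the closed graph theorem.

\begin{thm}[Helgason \cite{Hel}]\label{thm-Helgason}
There is a constant $c_G$ such that every $u\in\Pol(G)$ satisfies
$$\|u\|_2\le c_G\sup_U\Big\|\sum_\pi d_\pi\Tr(\widehat u(\pi)U_\pi\pi(\cdot))\Big\|_{L^1(G)},$$
where $U$ runs over the unitaries of $VN(G)$.
\end{thm}

For a finite family $z=(z_k)$ of square matrices of the same size, let
$$|||z|||=\inf\Big\{\Tr\Big[\Big(\sum_ka_k^*a_k\Big)^{1/2}\Big]+\Tr\Big[\Big(\sum_kb_kb_k^*\Big)^{1/2}\Big]:\ z_k=a_k+b_k\Big\}.$$

\begin{thm}[Lust-Piquard/Pisier \cite{LP}, Haagerup/Musat \cite{HM}]\label{thm-Khintchine}
If the $g_k$ are independent standard complex Gaussian variables, then
$$|||z|||\le\sqrt2\;\E\Big\|\sum_kg_kz_k\Big\|_{S^1}.$$
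\end{thm}

\section{Weighted algebras and the Littlewood condition}

\begin{defn}
Let $G$ be compact. A {\bf weight} on $\Gh$ is a function $\om:\Gh\to[1,\infty)$ such that $\om(\sigma)\le\om(\pi)\om(\rho)$ whenever $\sigma\subset\pi\otimes\rho$. The {\bf Beurling--Fourier algebra} $A(G,\om)$ consists of the $u\in A(G)$ with
$$\|u\|_\om=\sum_\pi\om(\pi)\|u_\pi\|_A<\infty,$$
under the pointwise product. As in \cite{GLSS}, its operator space structure is transported from $A(G)$ by the isometry $u\mapsto\sum_\pi\om(\pi)u_\pi$.
\end{defn}

Let $\Gamma$ be the co-multiplication of $VN(G)$, so that $\Gamma(\lambda(g))=\lambda(g)\otimes\lambda(g)$. Put
$$W=(\om(\pi)1)_\pi,\qquad\Omega=\Gamma(W)(W^{-1}\otimes W^{-1}).$$
The block $\Omega_{\pi\rho}$ of $\Omega$ acts on the $\sigma$-isotypic part of $H_\pi\otimes H_\rho$ as the scalar $\frac{\om(\sigma)}{\om(\pi)\om(\rho)}$. Thus $\Omega$ is a positive contraction commuting with the range of $\Gamma$. After the identification of $A(G,\om)^*$ with $VN(G)$, the adjoint of the product is the {\it weighted co-multiplication}
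$$\Gamma_\om(T)=\Gamma(T)\Omega,\qquad T\in VN(G).$$
By Theorem \ref{thm-Blecher}, $A(G,\om)$ is completely representable if and only if $\Gamma_\om$ is completely bounded from $VN(G)$ to $VN(G)\otimes_{eh}VN(G)$.

The number $Q_\om(\pi,\rho)$ in \eqref{eq-Q} is the normalized trace of $\Omega_{\pi\rho}^2$. Since $\Omega_{\pi\rho}$ commutes with $\pi\otimes\rho$, Schur's lemma shows that both partial traces of its square are scalar:
\begin{equation}\label{eq-partial}
(h\otimes\id)(\Omega_{\pi\rho}^2)=d_\pi^2\,Q_\om(\pi,\rho)1,\qquad(\id\otimes h)(\Omega_{\pi\rho}^2)=d_\rho^2\,Q_\om(\pi,\rho)1 .
\end{equation}

\begin{defn}
Let $I$ be a set, let $\mu:I\to[1,\infty)$, and write $\mu(E)=\sum_{i\in E}\mu(i)$. A kernel $Q:I\times I\to[0,\infty)$ satisfies the {\bf Littlewood condition} with constant $K$ if
$$\sum_{i,j\in E}\mu(i)\mu(j)Q(i,j)\le K\mu(E)\quad\text{for all finite }E\subseteq I.$$
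On $\Gh$ we always take $\mu(\pi)=d_\pi^2$, and on a discrete group we take $\mu=1$.
\end{defn}

Part (3) of the next lemma is the splitting argument of \cite{V74}, with $\mu$ in place of the counting measure.

\begin{lem}\label{lem-Littlewood}
\begin{enumerate}
\item If $Q(i,j)\le q(i)+q(j)$, where $q\ge0$ and $\sum_i\mu(i)q(i)<\infty$, then $Q$ satisfies the Littlewood condition.
\item Let $Q$ satisfy the Littlewood condition with constant $K$. If $E\subseteq I$ is finite and $F\subseteq I$ is infinite, then $\sum_{i\in E}\mu(i)Q(i,j)\le2K$ for some $j\in F$.
\item Under the same assumption there is $S\subseteq I\times I$ with
$$\sup_j\sum_{i:(i,j)\in S}\mu(i)Q(i,j)\le2K,\qquad\sup_i\sum_{j:(i,j)\notin S}\mu(j)Q(i,j)\le2K.$$
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we can take $K=2\sum_i\mu(i)q(i)$. For the other parts let $E,F$ be finite and non-empty. The Littlewood condition for $E\cup F$ gives
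$$\sum_{i\in E,\,j\in F}\mu(i)\mu(j)Q(i,j)\le2K\max\{\mu(E),\mu(F)\}.$$
If $\mu(F)\ge\mu(E)$, then some $j\in F$ has $\sum_{i\in E}\mu(i)Q(i,j)\le2K$. This proves (2). If $\mu(F)<\mu(E)$, then some $i\in E$ has $\sum_{j\in F}\mu(j)Q(i,j)\le2K$.

In the first case put $E\times\{j\}$ into $S$ and delete $j$ from $F$. In the second case put $\{i\}\times F$ into the complement of $S$ and delete $i$ from $E$. Repeating this proves (3) on every finite rectangle, and the compactness of $\{0,1\}^{I\times I}$ gives it on $I\times I$.
\end{proof}

\section{Representability of Beurling--Fourier algebras on compact groups as operator algebras}

All groups in this section are compact.

\subsection{The general case}

We start with the necessary condition that comes directly from the test of \cite{LY}.

\begin{prop}\label{prop-L2}
If $A(G,\om)$ is completely representable as an operator algebra, then $\sum_\pi d_\pi^2\,\om(\pi)^{-2}<\infty$.
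\end{prop}
\begin{proof}
Let $C$ be the norm of $\Gamma_\om:VN(G)\to VN(G)\otimes_{eh}VN(G)$. For $u\in\Pol(G)$ put $\|u\|_{2,\om}^2=\sum_\pi\om(\pi)^2\|u_\pi\|_2^2$ and $\check u(s)=u(s^{-1})$. For $f\in\Pol(G)$ define the twisted inversion $X_f\in B(L^2(G))$ by
$$(X_f\zeta)(s)=f(s^{-1})\zeta(s^{-1}),$$
so that $\|X_f\|=\|f\|_\infty$. Let $\xi,\eta\in\Pol(G)$ be class functions. Then
$$(\lambda(g)X_f\lambda(g)\check\xi)(s)=f(s^{-1}g)\xi(g^{-1}sg)=f(s^{-1}g)\xi(s),$$
and hence $\la\lambda(g)X_f\lambda(g)\check\xi,\bar\eta\ra=((\xi\eta)*f)(g)$. This is the case $T=\lambda(g)W^{-1}$ of the identity
\begin{equation}\label{eq-test}
\big\la\Gamma_\om(T)(X_f)\,W\check\xi,\;W\bar\eta\big\ra=\la TW,(\xi\eta)*f\ra .
\end{equation}
Both sides are linear in $T$ and depend on only finitely many of its blocks, so \eqref{eq-test} holds for every $T\in VN(G)$. The function $\check\chi_\pi=\overline{\chi_\pi}$ lies in the $\pi$-isotypic part of $\lambda$. Therefore $\|W\check\xi\|_2=\|\xi\|_{2,\om}$ and $\|W\bar\eta\|_2=\|\eta\|_{2,\om}$.

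Write $\xi\eta=\sum_\sigma b_\sigma d_\sigma\chi_\sigma$ and take a unitary $T=U$ in \eqref{eq-test}. We obtain
$$\Big|\int_Gf(g)\sum_\sigma b_\sigma\om(\sigma)d_\sigma\Tr(U_\sigma\sigma(g^{-1}))\,dg\Big|\le C\|f\|_\infty\|\xi\|_{2,\om}\|\eta\|_{2,\om}.$$
Take the supremum over $f$ and $U$. By Theorem \ref{thm-Helgason},
$$\|\xi\eta\|_{2,\om}\le c_GC\,\|\xi\|_{2,\om}\|\eta\|_{2,\om}.$$
Since $\om\ge1$, it follows that
$$|\xi(e)|\le\|\xi\|_\infty=\lim_n\|\xi^n\|_2^{1/n}\le c_GC\,\|\xi\|_{2,\om}.$$
For $\xi=\sum_{\pi\in E}d_\pi\om(\pi)^{-2}\chi_\pi$ with $E$ finite, this reads $\sum_{\pi\in E}d_\pi^2\om(\pi)^{-2}\le(c_GC)^2$.
\end{proof}

This condition is not sufficient (see Remark \ref{rem-dim}). To reach the exact one we allow arbitrary operators in place of $X_f$. By duality this leads to series with values in the trace class, for which we need the following substitute for Theorem \ref{thm-Helgason}. The passage between Gaussian and bounded random matrices follows the method of Marcus/Pisier (\cite{MP}).

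\begin{lem}\label{lem-Helgason}
There is an absolute constant $\kappa$ with the following property. Let $M=\bigoplus_\sigma M_{d_\sigma}$ be a finite dimensional $C^*$-algebra, and let $(t_k)$ be the family of all $d_\sigma^{-1/2}e^\sigma_{ij}$. Let $H$ be a finite dimensional Hilbert space and $L:M\to S^1(H)$ a linear map. If $x_k\in B(H)$ satisfy $\sum_kx_kx_k^*\le1$ and $\sum_kx_k^*x_k\le1$, then
$$\Big|\sum_k\Tr(x_k^*L(t_k))\Big|\le\kappa\|L\|.$$
\end{lem}
\begin{proof}
Put $z_k=L(t_k)$. By the Hölder inequality for rows and columns, the left hand side is at most $|||z|||$.

Let $T=\sum_kg_kt_k$. Its blocks $T_\sigma$ are independent normalized Gaussian matrices, so $\E\|T_\sigma\|^4\le c_0$ for an absolute constant $c_0$. Put $b=2\sqrt{c_0}$ and $\phi_k=g_k1_{\{\|T_\sigma\|>b\}}$, where $\sigma$ is the block containing $t_k$. The law of $T$ is invariant under left and right multiplication by unitaries of $M$. Hence the $\phi_k$ are orthogonal, and
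$$\E|\phi_k|^2=d_\sigma^{-1}\,\E\big[\Tr(T_\sigma^*T_\sigma)1_{\{\|T_\sigma\|>b\}}\big]\le c_0b^{-2}=\tfrac14 .$$
By the concavity of $y\mapsto\Tr(y^{1/2})$, any matrices $a_k$ satisfy
$$\E\Big\|\sum_k\phi_ka_k\Big\|_{S^1}\le\frac12\Tr\Big[\Big(\sum_ka_k^*a_k\Big)^{1/2}\Big],$$
and likewise with $a_ka_k^*$. Thus $\E\|\sum_k\phi_kz_k\|_{S^1}\le\frac12|||z|||$. On the other hand $\|\sum_k(g_k-\phi_k)t_k\|\le b$. Theorem \ref{thm-Khintchine} now gives
$$2^{-1/2}|||z|||\le b\|L\|+\tfrac12|||z|||,$$
and we can take $\kappa=5b$.
\end{proof}

The next result contains Theorem A.

\begin{thm}\label{thm-main}
For a weight $\om$ on $\Gh$ the following are equivalent.
\begin{enumerate}
\item $A(G,\om)$ is completely representable as an operator algebra.
\item $\Gamma_\om$ is bounded from $VN(G)$ to $VN(G)\otimes_{eh}VN(G)$.
\item $Q_\om$ satisfies the Littlewood condition.
\end{enumerate}
\end{thm}
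\begin{proof}
We write $Q=Q_\om$. The implication (1)$\Rightarrow$(2) follows from Theorem \ref{thm-Blecher}.

(3)$\Rightarrow$(1). Let $S\subseteq\Gh\times\Gh$ be given by Lemma \ref{lem-Littlewood}(3), and regard $1_S$ as a central projection in $VN(G)\bar\otimes VN(G)$. Let $T\in M_n(VN(G))$ be a contraction, and put
$$Z=(\id_n\otimes\Gamma_\om)(T),\qquad Z'=Z(1_n\otimes1_S),\qquad Z''=Z-Z'.$$
Expanding in the first $VN(G)$ leg, we find $Y^\pi_{ij}\in M_n(VN(G))$ such that
$$Z'=\sum_{\pi,i,j}\big(d_\pi^{-1/2}1_n\otimes e^\pi_{ij}\big)\odot\big(d_\pi^{1/2}Y^\pi_{ij}\big).$$
For the first factors we have $\sum_{\pi,i,j}d_\pi^{-1}e^\pi_{ij}(e^\pi_{ij})^*=1$. For the second ones, \eqref{eq-partial} gives
\begin{align*}
\sum_{\pi,i,j}d_\pi(Y^\pi_{ij})^*Y^\pi_{ij}&=(\id_n\otimes h\otimes\id)(Z'^*Z')\\
&\le1_n\otimes(h\otimes\id)(\Omega^21_S)\le2K.
\end{align*}
So $\|Z'\|_{eh}\le\sqrt{2K}$. Since $\Omega$ commutes with the range of $\Gamma$, we also have $Z''Z''^*\le1_n\otimes\Omega^2(1-1_S)$. Expanding $Z''$ in the second leg and using the other half of \eqref{eq-partial}, we get $\|Z''\|_{eh}\le\sqrt{2K}$ in the same way. Hence $\|\Gamma_\om\|_{cb}\le2\sqrt{2K}$.

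(2)$\Rightarrow$(3). Let $C$ be the norm in (2), and fix a finite non-empty $E\subseteq\Gh$. Let $E'$ be the set of irreducible components of the $\pi\otimes\rho$ with $\pi,\rho\in E$. For $T\in M_{E'}$ let $Z(T)\in M_E\otimes M_E$ be the compression of $\Gamma_\om(T)$. Then $\|Z(T)\|_{eh}\le C\|T\|$.

Let $H$ be $M_E$ with the norm $\|a\|_H=h(a^*a)^{1/2}$. To $Z=\sum_la_l\otimes b_l\in M_E\otimes M_E$ we associate the operator
$$\R(Z):H\to H,\qquad y\mapsto\sum_lh(b_ly)a_l .$$
We have $\Tr(\R(Z_1)^*\R(Z_2))=(h\otimes h)(Z_1^*Z_2)$. If $\xi,\eta$ are central elements of $M_E$, then
$$\|\R((\xi\otimes\eta)Z)\|_{S^1}\le\sum_l\|\xi a_l\|_H\|\eta b_l\|_H\le\|\xi\|_H\|\eta\|_H\Big\|\sum_la_la_l^*\Big\|^{\frac12}\Big\|\sum_lb_l^*b_l\Big\|^{\frac12}.$$
Therefore the map $L(T)=\R((\xi\otimes\eta)Z(T))$ from $M_{E'}$ to $S^1(H)$ has norm at most $C\|\xi\|_H\|\eta\|_H$.

We now choose the test operators. For $\pi,\rho\in E$ put
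$$s_1(\pi)=\sum_{\rho'\in E}d_{\rho'}^2Q(\pi,\rho'),\qquad s_2(\rho)=\sum_{\pi'\in E}d_{\pi'}^2Q(\pi',\rho),$$
and regard $\theta(\pi,\rho)=(s_1(\pi)+s_2(\rho))^{-1/2}$ as a central element of $M_E\otimes M_E$. Let $(t_k)$ be the basis of $M_{E'}$ from Lemma \ref{lem-Helgason}, and set $x(T)=\R(\theta Z(T))$ and $x_k=x(t_k)$. Since $\sum_kt_k^*t_k$ is the unit of $M_{E'}$, we have
\begin{equation}\label{eq-square}
\sum_kZ(t_k)^*Z(t_k)=(\Omega_{\pi\rho}^2)_{\pi,\rho\in E}.
\end{equation}

For $g,g'\in G$ let $V_{g,g'}$ be the unitary $y\mapsto\lambda(g)y\lambda(g')$ of $H$. The definitions give
$$x(\lambda(g)T\lambda(g'))=V_{g,g'}\,x(T)\,V_{g',g}.$$
The map $T\mapsto\lambda(g)T\lambda(g')$ has a unitary matrix in the basis $(t_k)$. Hence $\sum_kx_kx_k^*$ and $\sum_kx_k^*x_k$ commute with every $V_{g,g'}$. The subspaces $B(H_\pi)\subseteq H$ are irreducible and pairwise inequivalent under this two-sided action, so both sums are scalar on each of them. By \eqref{eq-square}, the trace of $\sum_kx_kx_k^*$ on $B(H_\pi)$ is $\sum_{\rho\in E}d_\pi^2d_\rho^2\theta(\pi,\rho)^2Q(\pi,\rho)$. As this space has dimension $d_\pi^2$, the scalar is
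$$\sum_{\rho\in E}d_\rho^2\,\theta(\pi,\rho)^2Q(\pi,\rho)\le1 .$$
Thus $\sum_kx_kx_k^*\le1$, and in the same way $\sum_kx_k^*x_k\le1$.

Lemma \ref{lem-Helgason} and \eqref{eq-square} now show that, for all $\xi,\eta:E\to[0,\infty)$,
$$\sum_{\pi,\rho\in E}d_\pi^2d_\rho^2\,\xi(\pi)\eta(\rho)\,\theta(\pi,\rho)\,Q(\pi,\rho)\le\kappa C\|\xi\|_H\|\eta\|_H .$$
Let $\Sigma=\sum_{\pi,\rho\in E}d_\pi^2d_\rho^2Q(\pi,\rho)$, so that $\|\sqrt{s_1}\|_H^2=\|\sqrt{s_2}\|_H^2=\Sigma$, while $\|1\|_H^2=\mu(E)$. We apply the last inequality to $(\xi,\eta)=(\sqrt{s_1},1)$ and to $(\xi,\eta)=(1,\sqrt{s_2})$, and add. Since $(\sqrt{s_1(\pi)}+\sqrt{s_2(\rho)})\,\theta(\pi,\rho)\ge1$, we get $\Sigma\le2\kappa C\sqrt{\Sigma\,\mu(E)}$. This is the Littlewood condition with $K=4\kappa^2C^2$.
\end{proof}

\begin{cor}\label{cor-subadd}
Suppose that there is $C$ with $\om(\sigma)\le C(\om(\pi)+\om(\rho))$ whenever $\sigma\subset\pi\otimes\rho$. Then $A(G,\om)$ is completely representable as an operator algebra if and only if $\sum_\pi d_\pi^2\,\om(\pi)^{-2}<\infty$.
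\end{cor}
\begin{proof}
Necessity is Proposition \ref{prop-L2}. For sufficiency, note that $Q_\om(\pi,\rho)\le2C^2(\om(\pi)^{-2}+\om(\rho)^{-2})$, and apply Lemma \ref{lem-Littlewood}(1) and Theorem \ref{thm-main}.
\end{proof}

\subsection{The case of polynomial weights: the dimension and the rank}\label{subsec-poly}

Let $G$ be a non-trivial compact connected Lie group of rank $r=r(G)$ with $N$ positive roots, so that $d(G)=2N+r$. Fix an invariant inner product on its Lie algebra $\mathfrak g$. We use it to regard the roots and the highest weights $\Lambda_\pi$ as elements of a Cartan subalgebra $\mathfrak t$. The $\Lambda_\pi$ are the points of a lattice of rank $r$ that lie in the closed Weyl chamber. Put $|\pi|=|\Lambda_\pi|$. From now on $C$ denotes constants that depend only on $G$ and on the weights.

\begin{ex}
If $\sigma\subset\pi\otimes\rho$, then $\Lambda_\sigma-\Lambda_\rho$ occurs in the restriction of $\pi$ to the maximal torus. Hence
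\begin{equation}\label{eq-propagation}
|\Lambda_\sigma-\Lambda_\rho|\le|\pi| ,
\end{equation}
and $\om_\alpha(\pi)=(1+|\pi|)^\alpha$ is a weight for every $\alpha\ge0$. In \cite{GLSS} the word length on $\Gh$ is used instead of $|\pi|$. The two lengths are comparable (see \cite[Section 5]{LST}), so the resulting algebras are completely isomorphic.
\end{ex}

Weyl's formula writes $d_\pi$ as a product of $N$ affine functions of $\Lambda_\pi$, each of which is at least $1$ on the chamber. Consequently
\begin{equation}\label{eq-dim-ratio}
d_\sigma\le C(1+|\Lambda_\sigma-\Lambda_\rho|)^Nd_\rho,\qquad\sigma,\rho\in\Gh .
\end{equation}
In particular $d_\pi\le C(1+|\pi|)^N$, and the reverse estimate holds on an open subcone of the chamber. Counting lattice points, we obtain for $s=1,2$
\begin{equation}\label{eq-sum}
\sum_\pi d_\pi^{\,s}\,\om_\alpha(\pi)^{-2}<\infty\iff2\alpha>sN+r .
\end{equation}
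The case $s=2$ and Corollary \ref{cor-subadd} give the first half of Theorem B.

\begin{thm}
The algebra $A(G,\om_\alpha)$ is completely representable as an operator algebra if and only if $\alpha>\frac{d(G)}2$.
\end{thm}

The second half corresponds to $s=1$, because $\frac{N+r}2=\frac{d(G)+r(G)}4$. Its proof uses a Hilbert module that lies between the weighted algebra and $A(G)$.

\begin{lem}\label{lem-module}
Let $\beta>\frac{N+r}2$, and let $H_\beta$ be the Hilbert space of functions with
$$\|v\|_{H_\beta}^2=\sum_\pi d_\pi\,\om_\beta(\pi)^2\|v_\pi\|_2^2<\infty.$$
Then $\|v\|_A\le C\|v\|_{H_\beta}$ and $\|uv\|_{H_\beta}\le C\|u\|_{\om_\beta}\|v\|_{H_\beta}$.
\end{lem}
\begin{proof}
The first estimate follows from \eqref{eq-A-L2}, \eqref{eq-sum} and the Cauchy--Schwarz inequality. From \eqref{eq-A-L2} we also get $\|v\|_{H_\beta}\le\|v\|_{\om_\beta}$.

For the second estimate we may assume that $u=u_\pi$. Put $R=1+|\pi|$ and tile $\mathfrak t$ by half-open cubes $D$ of side $R$. Write $v=\sum_Dv_D$, where the highest weights in the spectrum of $v_D$ lie in $D$. By \eqref{eq-propagation}, those of $uv_D$ lie in the concentric cube $3D$. Each point belongs to $3^r$ of the cubes $3D$, so $\|uv\|_{H_\beta}^2\le3^r\sum_D\|uv_D\|_{H_\beta}^2$. It is therefore enough to prove that
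$$\|uv_D\|_{H_\beta}\le CR^\beta\|u\|_A\|v_D\|_{H_\beta}.$$

If $\operatorname{dist}(0,D)\le R$, then $\om_\beta\le CR^\beta$ on $3D$, and
$$\|uv_D\|_{H_\beta}\le\|uv_D\|_{\om_\beta}\le CR^\beta\|u\|_A\|v_D\|_A\le CR^\beta\|u\|_A\|v_D\|_{H_\beta}.$$
Otherwise, for $\Lambda_\sigma\in3D$ and $\Lambda_\rho\in D$ we have $\om_\beta(\sigma)\le C\om_\beta(\rho)$, and $d_\sigma\le CR^Nd_\rho$ by \eqref{eq-dim-ratio}. Since $\|uv_D\|_2\le\|u\|_A\|v_D\|_2$, it follows that $\|uv_D\|_{H_\beta}\le CR^{N/2}\|u\|_A\|v_D\|_{H_\beta}$. This suffices because $N/2<\beta$.
\end{proof}

\begin{thm}\label{thm-Banach}
The algebra $A(G,\om_\alpha)$ is representable as an operator algebra if and only if $\alpha>\frac{d(G)+r(G)}4$.
\end{thm}
\begin{proof}
Write $\om=\om_\alpha$. Suppose first that $\alpha>\frac{N+r}2$, and fix $\beta$ strictly between these two numbers. For $j\ge0$ put
$$P_ju=\sum_{2^j\le1+|\pi|<2^{j+1}}u_\pi,\qquad S_ju=\sum_{i<j}P_iu .$$
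Then $\|u-S_ju\|_{\om_\beta}\le2^{-j(\alpha-\beta)}\|u\|_\om$. Let $\Hi$ be the Hilbert space of sequences $x=(v+e_j)_{j\ge0}$ in $H_\beta$ with
$$\|x\|^2=\|v\|_{H_\beta}^2+\sum_j\|e_j\|_{H_\beta}^2<\infty.$$
The constant sequence $\mathbf 1$ is a unit vector of $\Hi$, and $\sup_j\|x_j\|_A\le C\|x\|$ for all $x\in\Hi$. Define
$$a(u)x=((S_ju)x_j)_j,\qquad b(u)x=((S_{j+1}u)x_j)_j .$$
Since $(S_ju)x_j=uv+[(S_ju-u)v+(S_ju)e_j]$, Lemma \ref{lem-module} shows that $a(u)$ is an operator on $\Hi$ of norm at most $C\|u\|_\om$. The same holds for $b(u)$.

Fix $n\ge1$ and $\varphi$ in the unit ball of $A(G,\om)^*$. Let $\Pi_j$ be the projection onto the functions with spectrum in $\{\sigma:1+|\sigma|\le n2^{j+1}\}$. Consider the bilinear form
$$c(u)(x,y)=\sum_j\varphi\big(\Pi_j(x_j\,(P_ju)\,y_j)\big),\qquad x,y\in\Hi .$$
It satisfies
$$|c(u)(x,y)|\le\sum_j(n2^{j+1})^\alpha\|x_j\|_A\|P_ju\|_A\|y_j\|_A\le Cn^\alpha\|u\|_\om\|x\|\|y\|.$$
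Expand $u_1\cdots u_n$ into the products $(P_{j_1}u_1)\cdots(P_{j_n}u_n)$. Sort these by $j=\max_lj_l$ and by the first position $i$ with $j_i=j$. By \eqref{eq-propagation} each such product is fixed by $\Pi_j$. Hence
$$\varphi(u_1\cdots u_n)=\sum_{i=1}^nc(u_i)\big(a(u_{i-1})\cdots a(u_1)\mathbf 1,\;b(u_{i+1})\cdots b(u_n)\mathbf 1\big).$$
If we regard $c(u)$ as an operator from $\Hi$ to $\Hi^*$, the $i$-th term is the value at $\mathbf 1$ of
$$a(u_1)^t\cdots a(u_{i-1})^t\,c(u_i)\,b(u_{i+1})\cdots b(u_n)\mathbf 1 .$$
So the form $\varphi(u_1\cdots u_n)$ has $\gamma$-norm at most $n^{1+\alpha}C^n$, and Theorem \ref{thm-Var} shows that $A(G,\om)$ is representable.

Conversely, suppose that $A(G,\om)$ is representable. Fix a finite $E\subseteq\Gh$, let $\Pol_E$ be the space of functions with spectrum in $E$, and put $R=\max_{\pi\in E}|\pi|$. Choose $\rho_1,\rho_2,\ldots\in\Gh$ with $|\rho_1|\ge2R$ and $|\rho_{k+1}|>|\rho_k|+2R$. The sets $E_k=\{\sigma:|\Lambda_\sigma-\Lambda_{\rho_k}|\le R\}$ are disjoint, and $\om(\rho_k)\le2^\alpha\om(\sigma)$ for $\sigma\in E_k$. Take a dense sequence $(g_k)$ in $G$ and put
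$$\varphi(f)=\sum_k\om(\rho_k)\sum_{\sigma\in E_k}f_\sigma(g_k),\qquad v_k(g)=\frac{\chi_{\rho_k}(g_k^{-1}g)}{d_{\rho_k}\om(\rho_k)}.$$
Then $\|\varphi\|\le2^\alpha$ and $\|v_k\|_\om=1$. By \eqref{eq-propagation} we have $\varphi(uv_k)=u(g_k)$ for all $u\in\Pol_E$. The case $n=2$ of Theorem \ref{thm-Var} therefore yields a Hilbert norm $\|\cdot\|_0$ on $\Pol_E$ such that
$$\|u\|_\infty\le\|u\|_0\le C\|u\|_\om,$$
with $C$ independent of $E$.

The two outer norms are invariant under left and right translations. Averaging $\|\cdot\|_0^2$ over $G\times G$, we may assume that $\|\cdot\|_0$ is invariant too. By Schur's lemma it then has the form $\|u\|_0^2=\sum_{\pi\in E}b_\pi\|u_\pi\|_2^2$. The coefficient $u=\pi_{11}$ has $\|u\|_A=1$ and $\|u\|_2^2=1/d_\pi$, so $b_\pi\le C^2d_\pi\om(\pi)^2$. Finally let $u=\sum_{\pi\in E}\om(\pi)^{-2}\chi_\pi$. We get
$$\Big(\sum_{\pi\in E}d_\pi\om(\pi)^{-2}\Big)^2=u(e)^2\le\|u\|_0^2\le C^2\sum_{\pi\in E}d_\pi\om(\pi)^{-2}.$$
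Thus $\sum_\pi d_\pi\om(\pi)^{-2}<\infty$, and $\alpha>\frac{N+r}2$ by \eqref{eq-sum}.
\end{proof}

\begin{rem}
The two critical orders together determine the dimension and the rank of $G$, and they agree only for tori. For example, when $1<\alpha\le\frac32$ the algebra $A(SU(2),\om_\alpha)$ is isomorphic to an operator algebra but is not completely isomorphic to one.
\end{rem}

\subsection{The case of dimension weights}

We keep the notation of Section \ref{subsec-poly} and assume in addition that $\mathfrak g$ is simple.

\begin{ex}
Since $d_\sigma\le d_\pi d_\rho$ for $\sigma\subset\pi\otimes\rho$, the function $\pi\mapsto d_\pi^\alpha$ is a weight for every $\alpha\ge0$. Its kernel is
\begin{equation}\label{eq-Q-dim}
Q(\pi,\rho)=\sum_\sigma c^\sigma_{\pi\rho}\Big(\frac{d_\sigma}{d_\pi d_\rho}\Big)^{1+2\alpha}.
\end{equation}
\end{ex}

We estimate $d_\sigma/(d_\pi d_\rho)$ by means of the following fact (\cite{GS, Hec}; for $SU(n)$ see also \cite{Fu}). If $\sigma\subset\pi\otimes\rho$, then there are $A,B\in\mathfrak g$ such that $A$, $B$ and $A+B$ lie in the adjoint orbits of $\Lambda_\pi$, $\Lambda_\rho$ and $\Lambda_\sigma$, respectively.

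For $X\in\mathfrak g$ and $t\ge0$, let $\nu_t(X)$ be half the number of singular values of $\ad X$ that exceed $t$. If $X$ is conjugate to a dominant $\Lambda\in\mathfrak t$, this is the number of positive roots $\delta$ with $\la\Lambda,\delta\ra>t$. For $SU(n)$ we identify $\mathfrak g$ with the Hermitian matrices modulo scalars, with the trace inner product. Then $\nu_0(X)$ is the number of pairs $i<j$ for which the $i$-th and $j$-th eigenvalues of $X$ differ.

\begin{lem}\label{lem-rank}
Let $A,B\in\mathfrak g$ be non-zero.
\begin{enumerate}
\item We have $\nu_0(A+B)\le\nu_0(A)+\nu_0(B)-1$.
\item If $G=SU(n)$ and $A$ has $s$ distinct eigenvalues, then
$$\nu_0(A+B)\le\nu_0(A)+\nu_0(B)-(s-1).$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) The integer $\nu_0(X)$ is half the rank of $\ad X$. The vector $[A,B]$ lies in the ranges of both $\ad A$ and $\ad B$, so the claim holds if $[A,B]\ne0$. In general the orbit of $B$ spans $\mathfrak g$, so the analytic function $g\mapsto[A,\Ad_gB]$ does not vanish identically near $e$. The claim follows from the lower semicontinuity of the rank.

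(2) Let $p_1\ge\dots\ge p_s$ and $q_1\ge q_2\ge\cdots$ be the dimensions of the eigenspaces of $A$ and $B$. Note that $q_1<n$. The $i$-th eigenspace of $A$ meets the $k$-th eigenspace of $B$ in dimension at least $(p_i+q_k-n)_+$. These intersections are mutually orthogonal, and $A+B$ is scalar on each of them. Put
$$\psi(p)=\binom p2-\sum_k\binom{(p+q_k-n)_+}2.$$
Then $\psi(n)=\nu_0(B)$, and
$$\nu_0(A+B)\le\binom n2-\sum_{i,k}\binom{(p_i+q_k-n)_+}2=\nu_0(A)+\sum_i\psi(p_i).$$
It remains to show that $\psi(n)\ge\sum_i\psi(p_i)+s-1$.

We have $\psi(p)=\sum_{x=1}^{p-1}\iota(x)$, where $\iota(x)=x-\sum_k(x+q_k-n)_+$ is concave. Let $1\le x\le n/2$. Since $q_k\le n/2$ for $k\ge2$, we have $\iota(x)=\min(x,n-q_1)$. Moreover
$$\iota(n-x)=\sum_k\min(q_k,x)-x\ge\min(x,n-q_1).$$
Indeed, the middle term equals $\sum_{k\ge2}\min(q_k,x)$ if $q_1\ge x$, and $n-x$ otherwise. By concavity,
$$\iota(y)\ge\iota(x)\ge1\quad\text{whenever }1\le x\le y\le n-x .$$
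Let $m_i=p_1+\dots+p_i$. For $i\ge2$ and $1\le x<p_i$ we have $x<p_1\le m_i-x\le n-x$. Therefore
$$\psi(m_i)-\psi(m_{i-1})=\iota(m_{i-1})+\sum_{x=1}^{p_i-1}\iota(m_i-x)\ge1+\psi(p_i).$$
Summing over $2\le i\le s$ completes the proof.
\end{proof}

Let $\delta_1,\dots,\delta_r$ be the simple roots, and put $a_i(\pi)=\la\Lambda_\pi,\delta_i\ra$ and $a(\pi)=\max_ia_i(\pi)$. The last quantity is comparable to $|\pi|$. For $SU(n)$ the $a_i(\pi)$ range over all non-negative integers, and in that case part (1) below is due to \cite{CLS}.

\begin{prop}\label{prop-dim}
Let $\sigma\subset\pi\otimes\rho$ and $a(\pi)\le a(\rho)$.
\begin{enumerate}
\item We have $d_\sigma\le C\,d_\pi d_\rho\,(1+a(\pi))^{-1}$.
\item If $G=SU(n)$, then $d_\sigma\le C\,d_\pi d_\rho\prod_{i=1}^{n-1}(1+a_i(\pi))^{-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Lemma \ref{lem-rank} at each scale $t$. Weyl's formula gives, uniformly in $\tau\in\Gh$,
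\begin{equation}\label{eq-logdim}
\log d_\tau=\int_1^\infty\nu_t(\Lambda_\tau)\frac{dt}t+O(1).
\end{equation}
Let $\ell$ be the largest height of a root. Call $t\ge1$ good if none of the numbers $a_i(\pi)$, $a_i(\rho)$ lies in $(\frac t{2\ell},t]$. The other values of $t$ form a set of $\frac{dt}t$-measure at most $2r\log(2\ell)$.

Fix a good $t$. Choose $A=\Ad_g\Lambda_\pi$ and $B=\Ad_{g'}\Lambda_\rho$ with $A+B$ conjugate to $\Lambda_\sigma$. Let $\Lambda'_\pi$ and $\Lambda'_\rho$ be obtained from $\Lambda_\pi$ and $\Lambda_\rho$ by replacing every coordinate $a_i\le\frac t{2\ell}$ by zero. Put $A'=\Ad_g\Lambda_\pi'$ and $B'=\Ad_{g'}\Lambda'_\rho$. Then $\ad(A-A')$ and $\ad(B-B')$ have norm at most $t/2$, and so
$$\nu_t(\Lambda_\sigma)\le\nu_0(A'+B').$$
A positive root $\delta$ has $\la\Lambda_\pi,\delta\ra>t$ exactly when it involves some $\delta_i$ with $a_i(\pi)>t$. Hence $\nu_0(A')=\nu_t(\Lambda_\pi)$, and likewise $\nu_0(B')=\nu_t(\Lambda_\rho)$.

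Let $j(t)$ be the number of $i$ with $a_i(\pi)>t$. If $j(t)=0$, then $A'=0$. If $j(t)\ge1$, then $A'\ne0$, and $B'\neq0$ because $a(\rho)\ge a(\pi)$. For $SU(n)$ the matrix $A'$ has $j(t)+1$ distinct eigenvalues. Thus Lemma \ref{lem-rank} gives, for every good $t$,
$$\nu_t(\Lambda_\sigma)\le\nu_t(\Lambda_\pi)+\nu_t(\Lambda_\rho)-\min(j(t),1),$$
and for $SU(n)$ the last term can be replaced by $j(t)$. All the terms are bounded by $N$ for every $t$. We integrate against $\frac{dt}t$ over $[1,\infty)$ and use \eqref{eq-logdim}. The integrals of $\min(j(t),1)$ and $j(t)$ are $\log^+a(\pi)$ and $\sum_i\log^+a_i(\pi)$, and both estimates follow.
\end{proof}

Part (2) of the following result is Theorem C.

\begin{thm}\label{thm-dim}
\begin{enumerate}
\item If $\mathfrak g$ is simple and $\alpha>\frac{d(G)}2$, then $A(G,d_\pi^\alpha)$ is completely representable as an operator algebra.
\item $A(SU(n),d_\pi^\alpha)$ is completely representable as an operator algebra if and only if $\alpha>\lfloor n^2/4\rfloor+\frac12$.
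\end{enumerate}
\end{thm}
\begin{proof}
(1) Since $\sum_\sigma c^\sigma_{\pi\rho}d_\sigma=d_\pi d_\rho$, formula \eqref{eq-Q-dim} and Proposition \ref{prop-dim}(1) give $Q(\pi,\rho)\le q(\pi)+q(\rho)$ with $q(\pi)=C(1+|\pi|)^{-2\alpha}$. Now apply \eqref{eq-sum}, Lemma \ref{lem-Littlewood}(1) and Theorem \ref{thm-main}.

(2) By Proposition \ref{prop-dim}(2) we can take $q(\pi)=C\prod_k(1+a_k)^{-2\alpha}$ instead, where $a_k=a_k(\pi)$. We have
$$d_\pi=\prod_{i<j}\Big(1+\frac{a_i+\dots+a_{j-1}}{j-i}\Big)\le\prod_{k=1}^{n-1}(1+a_k)^{k(n-k)}.$$
So $\sum_\pi d_\pi^2q(\pi)$ converges if $2\alpha>2k(n-k)+1$ for all $k$, that is, if $\alpha>\lfloor n^2/4\rfloor+\frac12$.

For the converse let $k=\lfloor n/2\rfloor$. Let $\pi_m$ be the representation whose Young diagram has $k$ rows of length $m$. The dimension formula gives $(1+m)^{k(n-k)}\le Cd_{\pi_m}$. Let $F$ be the infinite set of symmetric powers of the defining representation, and let $\rho\in F$. By Pieri's rule $\pi_m\otimes\rho$ is multiplicity free, and a component is determined by the length of its $(k+1)$-st row, which lies between $0$ and $m$. So there are at most $m+1$ components, and \eqref{eq-Q-dim} and convexity give
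$$Q(\pi_m,\rho)\ge(1+m)^{-2\alpha}.$$
If the algebra is completely representable, then Theorem \ref{thm-main} and Lemma \ref{lem-Littlewood}(2) bound the partial sums of $\sum_m(1+m)^{2k(n-k)-2\alpha}$. Hence $2\alpha>2k(n-k)+1$.
\end{proof}

\begin{rem}\label{rem-dim}
\begin{enumerate}
\item On $SU(n)$ we have $d_\pi\ge\prod_k(1+a_k)$, so $\sum_\pi d_\pi^{2-2\alpha}$ converges for $\alpha>\frac32$. For $n\ge3$ the converse of Proposition \ref{prop-L2} therefore fails.
\item For the other simple groups Theorem \ref{thm-main} reduces the critical order of the dimension weights to an estimate of \eqref{eq-Q-dim}. We have not computed its exact value.
\end{enumerate}
\end{rem}

\section{Representability of Beurling algebras on discrete groups as operator algebras}

Now let $G$ be a discrete group, and let $\om:G\to[1,\infty)$ satisfy $\om(xy)\le\om(x)\om(y)$. The convolution algebra $\ell^1(G,\om)$ receives its operator space structure from $\ell^1(G)=\ell^\infty(G)_*$ through $f\mapsto\om f$. The weighted co-multiplication is
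$$\Gamma_\om(T)(x,y)=T(xy)\,\Omega(x,y),\qquad\Omega(x,y)=\frac{\om(xy)}{\om(x)\om(y)},\qquad T\in\ell^\infty(G).$$
In contrast with Theorem B, the two kinds of representability agree here.

\begin{thm}\label{thm-discrete}
The following are equivalent.
\begin{enumerate}
\item $\ell^1(G,\om)$ is completely representable as an operator algebra.
\item $\ell^1(G,\om)$ is representable as an operator algebra.
\item There is $K$ such that $\sum_{x,y\in E}\Omega(x,y)^2\le K|E|$ for all finite $E\subseteq G$.
\end{enumerate}
\end{thm}
\begin{proof}
We follow the proof of Theorem \ref{thm-main} with $\ell^\infty(G)$ in place of $VN(G)$. All blocks are one dimensional, $h$ is the counting measure and $Q=\Omega^2$, so \eqref{eq-partial} is trivial. The proof of (3)$\Rightarrow$(1) is unchanged, and (1)$\Rightarrow$(2) is clear.

Assume (2). Apply Theorem \ref{thm-Var} with $n=2$ to the normalized point masses. This writes $\Gamma_\om(T)(x,y)=\la a_x,b_y\ra$ with $\sup_x\|a_x\|\sup_y\|b_y\|\le C\|T\|$, that is, $\|\Gamma_\om(T)\|_{eh}\le C\|T\|$. We can now repeat the proof of (2)$\Rightarrow$(3) in Theorem \ref{thm-main} with $E'=EE$. Only the bounds on the test operators need a new justification. The $t_k$ are the point masses at $z\in E'$, and the corresponding test operators are the matrices
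$$X_z=\big[\theta(x,y)\Omega(x,y)1_{\{xy=z\}}\big]_{x,y\in E}.$$
Each $X_z$ has at most one non-zero entry in every row and every column. Hence $\sum_zX_zX_z^*$ is diagonal, with entries $\sum_{y\in E}\theta(x,y)^2\Omega(x,y)^2\le1$. The same argument applies to $\sum_zX_z^*X_z$.
\end{proof}

\subsection{The case of finitely generated groups}

Let $G$ be infinite and finitely generated, with word length $|\cdot|$ and balls $B(n)$. By the theorems of Gromov (\cite{Gr}) and Bass (\cite{Ba}), if $|B(n)|$ is bounded by a polynomial, then it is comparable to $n^{k_0}$ for an integer $k_0$. For groups of faster growth we use the exponent
$$\beta_0=\limsup_{n\to\infty}\frac{\log\log|B(n)|}{\log n}.$$
The first part of our last result is Theorem D.

\begin{thm}
\begin{enumerate}
\item For $\alpha\ge0$ the algebra $\ell^1(G,(1+|x|)^\alpha)$ is (completely) representable as an operator algebra if and only if $G$ has polynomial growth of order $k_0<2\alpha$.
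\item For $0<\beta<1$ the algebra $\ell^1(G,e^{|x|^\beta})$ is completely representable as an operator algebra if $\beta>\beta_0$, and is not representable if $\beta<\beta_0$.
\end{enumerate}
\end{thm}
\begin{proof}
For both families of weights, $\Omega(x,y)\to\om(x)^{-1}$ as $|y|\to\infty$ with $x$ fixed. Suppose that the algebra is representable. By Theorem \ref{thm-discrete} we can apply Lemma \ref{lem-Littlewood}(2) with $F=G\setminus B(n)$, and letting $n\to\infty$ gives $\sum_x\om(x)^{-2}\le2K$. In case (1) this implies $|B(n)|\le2K(1+n)^{2\alpha}$, so $G$ has polynomial growth. Summation by parts then shows that the series converges exactly when $2\alpha>k_0$. In case (2) it implies $|B(n)|\le2Ke^{2n^\beta}$, so $\beta_0\le\beta$.

For the positive statements let $m=\min(|x|,|y|)$. In case (1) we have $\Omega(x,y)\le2^\alpha(1+m)^{-\alpha}$. In case (2) the concavity of $t\mapsto t^\beta$ gives $\Omega(x,y)\le\exp(-(2-2^\beta)m^\beta)$. Thus $\Omega(x,y)^2\le q(x)+q(y)$, where
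$$q(x)=4^\alpha(1+|x|)^{-2\alpha}\quad\text{or}\quad q(x)=\exp(-2(2-2^\beta)|x|^\beta).$$
Under the stated assumptions $q$ is summable, and Lemma \ref{lem-Littlewood}(1) and Theorem \ref{thm-discrete} apply.
\end{proof}

\end{document}
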